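\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\vars}{\mathrm{vars}}
\newcommand{\re}{\mathrm{Re}\,}

\title{Answering Queries from Masked Examples\\ without a Correlation Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of deciding how often a query formula holds under an
unknown distribution, given examples in which each bit is revealed
independently with probability $\mu$. Juba~\cite{juba-res} gave a
quasipolynomial time algorithm under two assumptions: the distribution has a
``correlation gap,'' and the query has a short resolution refutation from
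learnable premises whenever it is to be refuted. He asked whether the first
assumption can be lifted. We show that for queries of bounded width, both can.
For every distribution and every $k$-CNF, the probability that the query holds
can be estimated to within $\gamma$ from $(2/\gamma)^{O(\mu^{-k})}$ examples,
with linear work per example. This exponent is optimal up to a constant factor,
and we also determine the exact exponent of the sample complexity. Consequently,
quasipolynomial time estimation is possible precisely up to width
$O(\log\log n)$. For queries of arbitrary width we keep the resolution
refutation, and replace the gap by a weaker condition that admits correlations
of every strength. The case of arbitrary width together with an arbitrary
distribution remains open.
\end{abstract}

\section{Introduction}

Knowledge that is learned from data holds only with high probability. Valiant's
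{\em PAC-Semantics}~\cite{valiant00} provides a setting for reasoning with such
knowledge, and its basic computational task is to decide whether a query formula
is usually true under the distribution that produced the data. With complete
examples one just evaluates the query. With incomplete examples the query may be
undetermined on every one of them. Khardon and Roth~\cite{kr99} and
Juba~\cite{juba13} showed that certain queries can nevertheless be answered by
learning and reasoning in a single step.

Our starting point is the work of Juba~\cite{juba-res} (see also~\cite{juba15})
on examples whose bits are hidden independently. His main theorem distinguishes,
in quasipolynomial time, a CNF that is satisfied reasonably often from one that
has a small resolution refutation from learnable premises. The contrast with
classical proof search is striking. There, the algorithm of Clegg et
al.~\cite{cei96} takes time $n^{O(\sqrt{n\log n})}$, and Atserias and
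M\"uller~\cite{am20} have since shown that automatizing resolution is NP-hard.
Juba's theorem requires a {\em correlation gap}: given any short conjunction,
each variable must be either roughly balanced or determined up to an error of
$n^{-\Omega(\log n)}$. Removing this requirement is the first open problem
of~\cite{juba-res}, which also asks for any class of distributions with
correlations of medium strength that can be handled. We know of no subsequent
work that removes it. For strong proof systems there is cryptographic evidence
that no analogous theorem holds~\cite{juba-non}.

The same examples are studied under the name {\em lossy population
recovery}~\cite{drwy12,wy12}, where the distribution is arbitrary but the query
is a single conjunction. Moitra and Saks~\cite{ms13} solved that problem in
polynomial time. Polyanskiy, Suresh, and Wu~\cite{psw17} and De, O'Donnell, and
Servedio~\cite{dos17} obtained sharp bounds. As is pointed out
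in~\cite{juba-res}, passing from one conjunction to a union of many appears to
call for an inclusion-exclusion sum of exponential size. We will see that this
sum can be avoided.

\subsection{The results in more detail}

Write $M_\mu(D)$ for the distribution of an example from $D$ in which each bit
is revealed independently with probability $\mu$. Our main theorem assumes
nothing about $D$ and does not mention proofs.

\begin{theorem}[Main theorem, cf.\ Theorems~\ref{thm:main},
\ref{thm:sharp}, and~\ref{thm:lower}]\label{thm:intro}
There is an algorithm that, given a $k$-CNF $\varphi$, parameters $\mu$,
$\gamma$, $\delta$, and
\[
O\!\left((2/\gamma)^{2\pi/\mu^k}\log(2/\delta)\right)
\]
examples from $M_\mu(D)$ for an arbitrary distribution $D$ on $\{0,1\}^n$,
estimates $\Pr_D[\varphi]$ to within $\gamma$ with probability $1-\delta$. It
uses $O(n+|\varphi|)$ arithmetic operations per example. Any algorithm needs
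$(1/\gamma)^{\Omega(\mu^{-k})}$ examples. For fixed $k$ and $\mu$, the optimal
number of examples is $\gamma^{-2\max\{1,\,\mu^{-k}-1\}}$, up to factors
polylogarithmic in $1/\gamma$.
\end{theorem}

For $3$-CNF queries and fixed $\mu$, for instance, this improves the main
theorem of~\cite{juba-res} in four ways. The distribution is arbitrary. The
running time is polynomial, and the number of examples does not depend on $n$.
No short proof is required, in resolution or in any other system. Finally, the
premises may be any formulas that are approximately valid, whether or not the
examples witness them (Corollary~\ref{cor:promise}). The running time stays
quasipolynomial up to width $O(\log\log n)$. The case $k=1$ of the theorem is
lossy population recovery.

The heart of the proof is a fact about hypergraphs
(Lemma~\ref{lem:mixture}). If all edges have size at most $k$, then the
probability that a $t$-random set of vertices contains no edge equals
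$\E[(1-t^k)^N]$, for some random integer $N\geq 0$ whose law does not depend on
$t$. In other words, the clauses falsified by an example, however they overlap,
are exactly as visible as a random number of {\em disjoint} clauses of width
$k$. Given this, we extrapolate from the masking rates we can observe to the
rate $1$. That step follows the complex-analytic approach
of~\cite{ms13,psw17,dos17}.

Width cannot be reduced by the usual extension variables, since they do not
appear in the examples. Indeed, our lower bound shows that beyond width
$O(\log\log n)$ some further assumption is necessary. Our second result treats
queries of any width that have short refutations. The correlation gap demands
that, given a short conjunction, the biased variables take essentially {\em one}
joint value. We allow them to take $L$ values, with arbitrary probabilities.

\begin{theorem}[Arbitrary width, cf.\ Theorem~\ref{thm:wide}]
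\label{thm:intro-wide}
Fix $\mu$ and $\beta$. Suppose that, given any conjunction of $O(\log(S/\gamma))$
literals, the $\beta$-biased variables take one of $L$ joint values, except with
probability $\gamma/n^{O(\log(S/\gamma))}$. Then the decision problem
of~\cite{juba-res}, for arbitrary CNFs and refutations of size $S$, can be solved
in time $n^{O(\log(S/\gamma))}L^{O(1)}|\varphi|\log(2/\delta)$.
\end{theorem}

The case $L=1$ recovers Juba's theorem for fixed $\mu$, up to the constants in
its parameters. Larger $L$ covers every distribution of quasipolynomial support,
as well as affine distributions with sparse noise. Neither class has a
correlation gap in general.

\section{The setting: definitions and earlier bounds}

\paragraph{Formulas.}
A {\em clause} is a disjunction of literals, and a {\em term} is a conjunction of
literals. A $k$-CNF is a conjunction of clauses with at most $k$ literals each.
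We write $|\varphi|$ for the length of $\varphi$ and $\vars(C)$ for the set of
variables of $C$. We assume that $n\geq 2$ and that a query has no empty clause.
A formula is {\em $(1-\epsilon)$-valid} under $D$ if it holds with probability at
least $1-\epsilon$. Since a DNF is the negation of a CNF, our estimates apply to
$k$-DNFs as well.

\paragraph{Masked examples.}
We use the model of~\cite{juba-res}.

\begin{definition}[Masking and witnessing]
For $0<\mu\leq 1$, an example $\rho\in\{0,1,*\}^n$ from $M_\mu(D)$ is obtained by
drawing $x$ from $D$ and independently setting each $\rho_i$ to $x_i$ with
probability $\mu$ and to $*$ otherwise. A clause is {\em witnessed true} on
$\rho$ if $\rho$ makes one of its literals true, and {\em witnessed false} if
$\rho$ makes all of them false. A CNF is witnessed true if all of its clauses
are. A term is regarded as a $1$-CNF.
\end{definition}

For $t\leq\mu$, we can turn an example from $M_\mu(D)$ into one from $M_t(D)$ by
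keeping each revealed bit with probability $t/\mu$. We call this {\em thinning}.

\paragraph{Resolution.}
A {\em resolution refutation} of a CNF is a sequence of clauses ending in the
empty clause. Each one is a clause of the CNF, or contains an earlier clause
({\em weakening}), or has the form $A\vee B$ for earlier clauses $A\vee x_i$ and
$B\vee\neg x_i$ ({\em cut}). Its size is the number of clauses in the sequence.

\paragraph{Two known lower bounds.}
We use the following results only to show that our bounds are optimal.
\begin{itemize}
\item[(F1)] \cite[Theorem~1]{psw17} Fix $\lambda\in(0,1)$. Estimating
$\Pr_{y\sim P}[y=0^m]$ to within $\gamma$ with probability $2/3$, from examples
of $M_\lambda(P)$ for an arbitrary $P$, requires
$\gamma^{-2\max\{1,(1-\lambda)/\lambda\}}/\mathrm{polylog}(1/\gamma)$ examples
when $m$ is sufficiently large.
\item[(F2)] \cite{bcwz99} (see also~\cite{dewolf08}) There is a constant $c_0>0$
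such that for $2^{-m}\leq\gamma\leq 1/3$, every real polynomial that is within
$\gamma$ of $\mathrm{OR}$ on all of $\{0,1\}^m$ has degree at least
$c_0\sqrt{m\log_2(1/\gamma)}$.
\end{itemize}

\section{Queries of bounded width over arbitrary distributions}

Throughout this section $\varphi$ is a $k$-CNF, $\gamma,\delta\in(0,1)$, and
$\lambda=\mu^k$.

\subsection{Extrapolation for disjoint clauses}

Suppose first that the clauses have exactly $k$ variables each and share no
variables. Let $N$ be the number of clauses that $x\sim D$ falsifies, and let
$G(s)=\E[s^N]$. Then $G(0)=\Pr_D[\varphi]$, while $G(1-t^k)$ is the probability
that no clause is witnessed false on an example from $M_t(D)$. Thinning lets us
estimate $G$ on the interval $[1-\lambda,1]$. Since $G$ is analytic and bounded
in the unit disc, these values control $G(0)$. The following constructive form of
the three-lines theorem will turn this observation into an estimator.

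For $0<\alpha<1$, put
\begin{equation}\label{eq:params}
a=\frac1\alpha\ln\frac2\gamma,\qquad
B=\alpha\,(2/\gamma)^{1/\alpha-1},\qquad
p_\alpha(y)=\frac{\sin\pi\alpha}{2\alpha(\cosh\pi y+\cos\pi\alpha)}.
\end{equation}
The function $p_\alpha$ is a probability density on $\mathbb R$. It is easy to
sample, since
$\int_0^y p_\alpha=\frac1{\pi\alpha}\arctan\big(\tan\frac{\pi\alpha}2
\tanh\frac{\pi y}2\big)$.

\begin{lemma}\label{lem:strip}
Let $\Phi$ be continuous on the strip $0\leq\re\zeta\leq1$ and analytic in its
interior, with $|\Phi|\leq1$. Then
\[
\Big|\Phi(\alpha)-\E_{y\sim p_\alpha}\big[Be^{iay}\,\Phi(1+iy)\big]\Big|
\leq\gamma/2 .
\]
\end{lemma}
\begin{proof}
The function $\Psi(\zeta)=e^{a(\zeta-\alpha)}\Phi(\zeta)$ is bounded and
continuous on the strip and analytic inside it. By the Poisson formula for the
strip~\cite[Chapter~V]{sw71},
\[
\Psi(\alpha)=(1-\alpha)\,\E_{y\sim p_{1-\alpha}}[\Psi(iy)]
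+\alpha\,\E_{y\sim p_\alpha}[\Psi(1+iy)].
\]
Here $\Psi(\alpha)=\Phi(\alpha)$ and $|\Psi(iy)|\leq e^{-a\alpha}=\gamma/2$.
Finally, $\alpha\Psi(1+iy)=Be^{iay}\Phi(1+iy)$.
\end{proof}

We will use the lemma to construct random variables $Z\in[-B,B]$ whose mean is
within $\gamma/2$ of $\Pr_D[\varphi]$. By Hoeffding's inequality, the average of
\begin{equation}\label{eq:samples}
\big\lceil 8\,(2/\gamma)^{2/\alpha}\ln(2/\delta)\big\rceil
\;\geq\;32B^2\gamma^{-2}\ln(2/\delta)
\end{equation}
independent copies of $Z$ is within $\gamma/4$ of that mean with probability
$1-\delta$.

\subsection{Overlapping clauses}

For a finite family $H$ of sets of variables, let $h_H(t)$ be the probability
that a random set, containing each variable independently with probability $t$,
contains no member of $H$.

\begin{lemma}[Mixture lemma]\label{lem:mixture}
If all members of $H$ are nonempty and have size at most $k$, then there is a
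power series $g_H(s)=\sum_{j\geq0}c_js^j$ with $c_j\geq0$ and $\sum_jc_j=1$ such
that
\[
h_H(t)=g_H(1-t^k)\qquad\text{for all }t\in[0,1].
\]
\end{lemma}

For example, for the three edges of a triangle and $k=2$, we have
$h_H(t)=1-3t^2+2t^3$ and $g_H(s)=\frac34s^2+\frac18s^3+\cdots$. The series is
usually infinite, so the exponent $j$ does not count edges. The proof conditions
on the first member of $H$ to appear as $t$ grows. To carry out the induction we
must allow weights.

\begin{proof}
Call a function $f$ on $(0,1]$ {\em good} if $s\mapsto f((1-s)^{1/k})$ is given
on $[0,1)$ by a power series with nonnegative coefficients. Nonnegative linear
combinations of good functions are good.

A {\em weighted family} is a sequence $(e_1,r_1),\ldots,(e_m,r_m)$, where each
$e_u$ is a nonempty set of at most $k$ variables and $r_u:e_u\to(0,1]$. Let the
$U_i$ be independent and uniform on $[0,1]$, and put
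\[
\tau_u=\max_{i\in e_u}\frac{U_i}{r_u(i)},\qquad
h(t)=\Pr[\tau_u>t\text{ for all }u].
\]
We prove that $h$ is good by induction on $m$. For $m=0$ we have $h=1$.

Let $m\geq1$. Say that $u$ is {\em first} if $\tau_u<\tau_v$ for all $v<u$ and
$\tau_u\leq\tau_v$ for all $v>u$. Exactly one index is first, so
\begin{equation}\label{eq:first}
1-h(t)=\sum_u\Pr[u\text{ is first and }\tau_u\leq t].
\end{equation}

Fix $u$, and put $d_u=|e_u|$ and $\kappa_u=\prod_{i\in e_u}r_u(i)$. The event
$\tau_u\leq1$ has probability $\kappa_u$. Condition on it. The variables
$Y_i=U_i/r_u(i)$, $i\in e_u$, are then independent and uniform on $[0,1]$. Their
maximum $\tau_u$ has density $d_uz^{d_u-1}$ on $[0,1]$ and is independent of the
vector $\vartheta=(Y_i/\tau_u)_{i\in e_u}$. The pair $(\tau_u,\vartheta)$ is
independent of the $U_i$ with $i\notin e_u$.

For $v\neq u$ we can write $\tau_v=\max\{\tau_u\,q_v,\ \tau'_v\}$, where
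\[
q_v=\max_{i\in e_v\cap e_u}\frac{\vartheta_i\,r_u(i)}{r_v(i)},\qquad
\tau'_v=\max_{i\in e_v\setminus e_u}\frac{U_i}{r_v(i)},
\]
and an empty maximum is $0$. The important point is that $q_v$ depends only on
$\vartheta$. Let $I(\vartheta)$ be the set of $v\neq u$ such that either $q_v<1$,
or $q_v=1$ and $v<u$. For $v\notin I(\vartheta)$, the comparison between $\tau_u$
and $\tau_v$ that is needed for $u$ to be first holds automatically. For
$v\in I(\vartheta)$ and $\tau_u=z>0$, it holds exactly when $\tau'_v>z$, up to an
event of probability zero. Hence
\[
\Pr[u\text{ is first}\mid\tau_u=z,\ \vartheta]=h_{u,I(\vartheta)}(z),
\qquad\text{where }h_{u,I}(z)=\Pr[\tau'_v>z\text{ for all }v\in I].
\]
If $e_v\subseteq e_u$ for some $v\in I$, then $h_{u,I}=0$. Otherwise $h_{u,I}$
is the function associated with the weighted family
$(e_v\setminus e_u,\,r_v|_{e_v\setminus e_u})_{v\in I}$, which has fewer than $m$
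members. In both cases it is good. There are finitely many sets $I$, so
$f_u=\E_\vartheta[h_{u,I(\vartheta)}]$ is good.

Equation~\eqref{eq:first} now reads
$1-h(t)=\sum_u\kappa_ud_u\int_0^tz^{d_u-1}f_u(z)\,dz$. Subtract this from the
same identity at $t=1$, and substitute $t=(1-s)^{1/k}$ and $z=(1-y)^{1/k}$:
\[
h\big((1-s)^{1/k}\big)=h(1)+\sum_u\frac{\kappa_ud_u}{k}
\int_0^s(1-y)^{-(1-d_u/k)}\,f_u\big((1-y)^{1/k}\big)\,dy .
\]
Because $d_u\leq k$, the series of $(1-y)^{-(1-d_u/k)}$ has nonnegative
coefficients. This property is preserved by products and by integration from
$0$. So $h$ is good, which completes the induction.

Taking all weights equal to $1$ shows that $h_H$ is good. Letting $s\uparrow1$
gives $\sum_jc_j=h_H(0)=1$ by monotone convergence.
\end{proof}

For an assignment $x$, let $H_x$ consist of the sets $\vars(C)$ for the clauses
$C$ of $\varphi$ that $x$ falsifies. Define $G(s)=\E_{x\sim D}[g_{H_x}(s)]$. By
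Lemma~\ref{lem:mixture}, $G$ is a probability generating function. It is
therefore continuous on the closed unit disc, analytic inside, and bounded by $1$
in modulus. A clause is witnessed false exactly when it is false and all of its
variables are revealed, so
\begin{equation}\label{eq:G}
G(1-t^k)=\Pr_{\rho\sim M_t(D)}[\text{no clause of $\varphi$ is witnessed false}],
\qquad G(0)=\Pr_D[\varphi].
\end{equation}
These are the same properties that we had for disjoint clauses. The algorithm
never has to compute $G$.

\paragraph{Algorithm 1 (Extrapolate).}
Let $\alpha=\frac2\pi\arcsin\frac\lambda2$, and take $a$, $B$, and $p_\alpha$
from~\eqref{eq:params}. Draw the number of examples given
in~\eqref{eq:samples}, and do the following for each example $\rho$.
\begin{enumerate}
\item Draw $y\sim p_\alpha$, and set
$t(y)=\left(\dfrac{2}{1+(2/\lambda)\cosh(\pi y/2)}\right)^{1/k}$.
\item Thin $\rho$ to rate $t(y)$.
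\item Set $Z=0$ if some clause of $\varphi$ is witnessed false on the thinned
example, and set $Z=B\cos(ay)$ otherwise.
\end{enumerate}
Output the average of the values $Z$.

\begin{theorem}\label{thm:main}
For every distribution $D$ and every $k$-CNF $\varphi$, the output of Algorithm~1
is within $\gamma$ of $\Pr_D[\varphi]$ with probability at least $1-\delta$. The
algorithm uses at most $\lceil8(2/\gamma)^{2\pi/\mu^k}\ln(2/\delta)\rceil$
examples and $O(n+|\varphi|)$ operations per example.
\end{theorem}
\begin{proof}
We have $t(y)\leq\lambda^{1/k}=\mu$, so the thinning is possible. Define
\[
z(\zeta)=\frac2\lambda\sin\frac{\pi\zeta}2,\qquad
\Phi(\zeta)=G\!\left(\frac{z(\zeta)-1}{z(\zeta)+1}\right).
\]
The real part of $z(\zeta)$ is nonnegative on the strip $0\leq\re\zeta\leq1$ and
positive in its interior. The map $z\mapsto(z-1)/(z+1)$ takes the right
half-plane into the unit disc. Hence $\Phi$ satisfies the hypotheses of
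Lemma~\ref{lem:strip}.

Since $z(\alpha)=1$, we have $\Phi(\alpha)=G(0)=\Pr_D[\varphi]$. Since
$z(1+iy)=(2/\lambda)\cosh(\pi y/2)$, we have $\Phi(1+iy)=G(1-t(y)^k)$. So
by~\eqref{eq:G}, $\E[Z\mid y]=B\cos(ay)\,\Phi(1+iy)$. Taking real parts in
Lemma~\ref{lem:strip} gives $|\E Z-\Pr_D[\varphi]|\leq\gamma/2$. As $|Z|\leq B$,
the output has error at most $3\gamma/4$ with probability $1-\delta$. The bound
on the number of examples follows from~\eqref{eq:samples} and
$\alpha\geq\lambda/\pi$.
\end{proof}

The unused error of $\gamma/4$ allows for finite precision. The density
$p_\alpha$ has exponential tails, and $t(y)/\mu$ and $\cos(ay)$ are Lipschitz in
$y$ with constants $O(1)$ and $a$. Thus $O(\log(nB/\gamma))$ bits of precision
suffice.

\begin{corollary}\label{cor:promise}
Let $D$ be arbitrary and let $\varphi$ be a $k$-CNF. Suppose that either
\begin{itemize}
\item $\Pr_D[\varphi]\geq\epsilon+\gamma$, or
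\item $\varphi\wedge\psi$ is unsatisfiable for some $(1-\epsilon+\gamma)$-valid
formula $\psi$.
\end{itemize}
Then we can decide which case holds, with probability $1-\delta$, using
$(n+|\varphi|)(2/\gamma)^{O(\mu^{-k})}\log(2/\delta)$ operations.
\end{corollary}
\begin{proof}
In the second case $\Pr_D[\varphi]\leq\epsilon-\gamma$. Estimate $\Pr_D[\varphi]$
to within $\gamma/2$ and compare the result with $\epsilon$.
\end{proof}

This includes the decision problem in the main theorem of~\cite{juba-res}: take
$\psi$ to be the conjunction of the premises that the refutation uses.

\subsection{The optimal number of examples}

At the expense of more computation on each example, the constant $2\pi$ can be
replaced by the best possible one.

\begin{theorem}\label{thm:sharp}
For every $D$ and every $k$-CNF $\varphi$,
$O\big((2/\gamma)^{2\max\{1,\,\mu^{-k}-1\}}\log(2/\delta)\big)$ examples suffice
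to estimate $\Pr_D[\varphi]$ to within $\gamma$ with probability $1-\delta$.
\end{theorem}
\begin{proof}
Let $H_\rho$ consist of the variable sets of the clauses that are witnessed false
on $\rho$. Thinning $M_\mu(D)$ by a factor of $t$ gives $M_{\mu t}(D)$. So
by~\eqref{eq:G}, $\E_\rho[h_{H_\rho}(t)]=G(1-\lambda t^k)$ for $t\in[0,1]$. By
Lemma~\ref{lem:mixture}, this says that
\begin{equation}\label{eq:thin}
\E_{\rho\sim M_\mu(D)}[g_{H_\rho}(s)]=G(1-\lambda+\lambda s)
\end{equation}
for $s\in[0,1]$. Both sides are analytic in the unit disc and continuous on its
closure, so~\eqref{eq:thin} holds whenever $|s|\leq1$. For such $s$ we also have
$|g_{H_\rho}(s)|\leq1$.

If $\lambda\geq1/2$, then $g_{H_\rho}(1-1/\lambda)$ is an unbiased estimator of
$G(0)$ with values in $[-1,1]$, and Hoeffding's inequality applies.

If $\lambda<1/2$, put $\alpha=\lambda/(1-\lambda)$ and
$\Phi(\zeta)=G\big(\frac{\zeta-\alpha}{\zeta+\alpha}\big)$. Then
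$\Phi(\alpha)=G(0)$, and a direct calculation gives
\[
\Phi(1+iy)=G(1-\lambda+\lambda s_y),\qquad
s_y=\frac{-1+i(1-\lambda)y}{1+i(1-\lambda)y},\qquad |s_y|=1 .
\]
Draw $y\sim p_\alpha$ and let $Z=\re\big(Be^{iay}g_{H_\rho}(s_y)\big)$. Then
$|Z|\leq B$. By~\eqref{eq:thin} and Lemma~\ref{lem:strip}, $\E Z$ is within
$\gamma/2$ of $G(0)$. Now use~\eqref{eq:samples} with $1/\alpha=\mu^{-k}-1$.
\end{proof}

The lower bounds come from hiding each bit of a population recovery instance in
a parity of $k$ bits.

\begin{theorem}\label{thm:lower}
Consider algorithms that estimate $\Pr_D[\varphi]$ to within $\gamma\leq1/3$ with
probability $2/3$, for all distributions $D$ and all $k$-CNFs $\varphi$.
\begin{enumerate}
\item For fixed $k$ and $\mu<1$, they need
$\gamma^{-2\max\{1,\,\mu^{-k}-1\}}/\mathrm{polylog}(1/\gamma)$ examples when $n$
is sufficiently large.
\item There are absolute constants $c,\lambda_0>0$ such that whenever
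$\mu^k\leq\lambda_0$, they need $\frac13\gamma^{-c/\mu^k}$ examples. This holds
already for a query with $km$ variables and $2^{k-1}m$ clauses, where
$m=O(\mu^{-2k}\log(1/\gamma))$.
\end{enumerate}
\end{theorem}
\begin{proof}
Given a distribution $P$ on $\{0,1\}^m$, let $D$ draw $y\sim P$ and then output
$m$ independent blocks of $k$ bits, the $j$th being uniform among the strings of
parity $y_j$. Let $\varphi$ be the $k$-CNF saying that all blocks have even
parity. Then $\Pr_D[\varphi]=\Pr_P[y=0^m]$.

A block is fully revealed with probability $\lambda$, and otherwise its revealed
bits are uniform. Hence we can simulate $M_\mu(D)$ from $M_\lambda(P)$. If $y_j$
is revealed, output a random full block of parity $y_j$. If not, draw the set of
revealed positions conditioned on its not being the whole block, and fill these
positions with uniform bits. The first claim now follows from (F1).

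For the second claim, put
\[
\lambda_0=\frac{c_0}{4e},\qquad \ell=\log_2\frac1\gamma,\qquad
m=\left\lfloor\frac{c_0^2\,\ell}{(2e\lambda)^2}\right\rfloor,\qquad
d=\big\lceil c_0\sqrt{m\ell}\,\big\rceil .
\]
Then $m\geq\ell$, $d\geq2e\lambda m$, and $d\geq c_0^2\ell/(8\lambda)$. By (F2),
no polynomial of degree less than $d$ approximates the indicator of $0^m$ to
within $\gamma$. We use linear programming duality, as in~\cite{bivw16}. It
yields a function $\xi$ on $\{0,1\}^m$ that is orthogonal to all such
polynomials, with $\|\xi\|_1=1$ and $\xi(0^m)>\gamma$.

Let $P_0$ and $P_1$ be twice the positive and negative parts of $\xi$. These are
probability distributions. They have the same marginal on every set of fewer than
$d$ coordinates, and $P_0(0^m)-P_1(0^m)>2\gamma$. The statistical distance
between $M_\lambda(P_0)$ and $M_\lambda(P_1)$ is at most the probability that $d$
or more coordinates are revealed, which is at most
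$(e\lambda m/d)^d\leq2^{-d}$. An estimator distinguishes the two with advantage
$1/3$, so it needs at least $2^d/3$ examples.
\end{proof}

When $\mu^k>\lambda_0$, the bound $(1/\gamma)^{\Omega(\mu^{-k})}$ in
Theorem~\ref{thm:intro} follows from the usual $\Omega(\gamma^{-2})$ bound for
estimating the bias of a coin.

\begin{corollary}\label{cor:threshold}
Fix $\mu<1$ and $\gamma\leq1/3$. The validity of polynomial-size $k(n)$-CNFs can
be estimated to within $\gamma$ in quasipolynomial time, over all distributions,
if and only if $k(n)=O(\log\log n)$.
\end{corollary}
\begin{proof}
Sufficiency follows from Theorem~\ref{thm:main}. For necessity, apply the second
part of Theorem~\ref{thm:lower} at width
$k'=\min\{k(n),\lfloor c'\log n\rfloor\}$, with $c'>0$ small enough that the query
has length at most $n$. The resulting bound $\exp(\Omega(\mu^{-k'}))$ is not
quasipolynomial when $k(n)/\log\log n$ is unbounded.
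\end{proof}

\section{Queries of arbitrary width}

We now allow $\varphi$ to be any CNF, and we return to resolution. The hypothesis
that replaces the correlation gap is the following.

\begin{definition}[Concentrated distribution]
Let $0<\beta\leq1/2$, and let $\sigma$ be a term with $\Pr_D[\sigma]>0$. A
variable $x_i$ is {\em $\beta$-biased given $\sigma$} if
$\Pr[x_i=b\mid\sigma]<\beta$ for some $b\in\{0,1\}$. Let $U(\sigma)$ be the set of
these variables. We say that $D$ is {\em $(w,\beta,L,\eta)$-concentrated} if for
every such $\sigma$ with at most $w$ literals, there is a set $\Lambda_\sigma$ of
at most $L$ assignments to $U(\sigma)$ with
\[
\Pr\big[\sigma(x)=1\text{ and }x|_{U(\sigma)}\notin\Lambda_\sigma\big]\leq\eta .
\]
\end{definition}

\begin{example}\rm
(a) A width-$w$ $(\beta,1-\eta')$ correlation gap in the sense
of~\cite{juba-res} means that each variable in $U(\sigma)$ takes one of its
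values with conditional probability at least $1-\eta'$. Such a distribution is
$(w,\beta,1,n\eta')$-concentrated. In particular, an {\em affine} distribution,
which is uniform on an affine subspace of $\mathbb F_2^n$, is
$(w,\frac12,1,0)$-concentrated for every $w$.

(b) Any distribution supported on $L$ points is $(w,\frac12,L,0)$-concentrated.

(c) Draw $u$ from an affine distribution, and obtain $x$ by flipping each bit
$u_i$ independently with probability $\nu_i$, where $\sum_i\nu_i\leq r$. If $u_i$
is not determined by $u|_{\vars(\sigma)}$, then $x_i$ is uniform given $\sigma$.
So $x|_{U(\sigma)}$ is determined by $u|_{\vars(\sigma)}$ and the set of flips.
For $K=\lceil\max\{2er,\log_2(1/\eta)\}\rceil$, there are $K$ or more flips with
probability at most $(er/K)^K\leq\eta$. The distribution is therefore
$(w,\frac12,2^w(n+1)^K,\eta)$-concentrated. Here $L$ is quasipolynomial when $r$,
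$w$, and $\log(1/\eta)$ are polylogarithmic.
\end{example}

Given a size bound $S$ and parameters $\mu,\beta,\gamma,L$, put
\[
w=\left\lceil\frac2{\mu\beta}\ln\frac{8S}\gamma\right\rceil,\qquad
M=(3n+1)^w,\qquad
\theta=\frac{\gamma}{24\cdot2^wML}.
\]
The algorithm learns a list of likely values for each of quasipolynomially many
sets of variables. These sets may be large, so the lists can represent wide
clauses. The lists are built by the branch-and-prune method of Dvir et
al.~\cite{drwy12}. In place of a search for a narrow refutation, we then run a
local consistency test of the kind used in constraint satisfaction
(cf.~\cite{ad08}).

\paragraph{Algorithm 2 (Learn and prune).}
Below, $\hat p(T)$ is an estimate of $\Pr_D[T]$ for a term $T$. It is computed to
within $\xi=\beta\theta/10$ by Algorithm~1 with $k=1$, using fresh examples.
\begin{enumerate}
\item Call a term $\sigma$ with at most $w$ literals {\em common} if
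$\hat p(\sigma)\geq\theta$. For each common $\sigma$, let $\hat U(\sigma)$ be the
set of variables $x_i$ such that
$\hat p(\sigma\wedge[x_i=b])<\frac34\beta\,\hat p(\sigma)$ for some $b$.

\item A {\em cell} is a pair $c=(\sigma,E)$, where $\sigma$ is common and $E$ is
a set of at most $w$ variables containing $\vars(\sigma)$. Put
$V_c=\hat U(\sigma)\cup E$. Build a list $A_c$ of assignments to $V_c$ one
variable at a time, keeping a partial assignment $\pi$ only if
$\hat p(\sigma\wedge\pi)\geq2\theta$. Abort if more than $1/\theta$ are ever kept
at one stage.

\item Draw $\lceil\gamma^{-2}\ln(2/\delta)\rceil$ fresh examples. For each example
$\rho$, start from the lists of step~2 and do the following.
\begin{enumerate}
\item Call a cell $(\sigma,E)$ {\em active} if $\sigma$ is witnessed true on
$\rho$. From the list of each active cell $c$, delete the assignments that
disagree with $\rho$, and those that falsify a clause $C$ of $\varphi$ with
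$\vars(C)\subseteq V_c$.
\item Repeat while possible: delete $\pi$ from the list of an active cell if there
are active cells $c_1,c_2$, not necessarily distinct, whose lists have no
remaining entries $\pi_1,\pi_2$ such that $\pi,\pi_1,\pi_2$ agree pairwise on
their common variables.
\item Say that $\rho$ is {\em refuted} if the list of some active cell is empty.
\end{enumerate}

\item Report ``often satisfied'' if more than an $\epsilon$ fraction of the
examples are not refuted. Otherwise report ``refutable.''
\end{enumerate}

\paragraph{Analysis of Algorithm 2.}
There are at most $M$ terms of at most $w$ literals, and at most $M$ cells. So
$O(nM/\theta)$ estimates are made, and we choose their confidence so that all are
accurate with probability $1-\delta/2$. In the next three lemmas we fix an outcome
of steps~1 and~2 in which they are accurate. We assume that $D$ is
$(w,\beta,L,\frac{\gamma}{8M})$-concentrated.

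Let $\sigma$ be common, and put $p=\Pr[\sigma]$. Then $p\geq\theta-\xi\geq
0.95\,\theta$, so $(1+\frac34\beta)\xi\leq0.15\,\beta p$. Comparing this with the
threshold in step~1 gives
\begin{equation}\label{eq:U}
\hat U(\sigma)\subseteq U(\sigma),\qquad
\Pr[x_i=b\mid\sigma]\geq\beta/2\quad\text{for all }x_i\notin\hat U(\sigma)
\text{ and }b\in\{0,1\}.
\end{equation}
Likewise, for every cell $c=(\sigma,E)$ and every assignment $\pi$ to $V_c$,
\begin{equation}\label{eq:A}
\Pr[\sigma\wedge\pi]\geq3\theta\ \Longrightarrow\ \pi\in A_c
\ \Longrightarrow\ \Pr[\sigma\wedge\pi]>\theta .
\end{equation}
The partial assignments kept at one stage are disjoint events of probability more
than $\theta$, so the algorithm does not abort.

\begin{lemma}\label{lem:sound}
An example is not refuted with probability at least $\Pr_D[\varphi]-\gamma/4$.
\end{lemma}
\begin{proof}
Call $x$ {\em listed} if $x|_{V_c}\in A_c$ for every cell $c=(\sigma,E)$ with
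$\sigma(x)=1$. Except with probability $M\cdot\frac\gamma{8M}$, we have
$x|_{U(\sigma)}\in\Lambda_\sigma$ for every common $\sigma$ that $x$ satisfies. In
that event, by~\eqref{eq:U}, $x|_{V_c}$ lies in a fixed set of at most $2^wL$
assignments for each such cell $c$. By~\eqref{eq:A}, each of these assignments
that is missing from $A_c$ occurs together with $\sigma$ with probability less
than $3\theta$. So $x$ fails to be listed with probability at most
$\gamma/8+3\theta\,2^wLM=\gamma/4$.

If $x$ is listed and satisfies $\varphi$, and $\rho$ is a masked copy of $x$, then
the entries $x|_{V_c}$ of the active cells survive step~3(a). They agree with one
another, so none of them is deleted in step~3(b).
\end{proof}

Say that $\rho$ {\em covers} a clause $C$ if either $C$ is witnessed true on
$\rho$ or $\vars(C)\subseteq V_c$ for some active cell $c$. The next lemma is an
adaptive version of the observation in~\cite{juba-res} that a clause with many
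balanced literals is likely to be witnessed true.

\begin{lemma}\label{lem:cover}
Any fixed set of $S$ clauses is entirely covered with probability at least
$1-\gamma/4$.
\end{lemma}
\begin{proof}
Let $x$ be the assignment underlying $\rho$. Call $x$ {\em typical} if every term
of at most $w$ literals that it satisfies is common. It fails to be typical with
probability at most $M(\theta+\xi)\leq\gamma/12$.

Fix a clause $C$. Start with $\sigma$ and $E$ empty, and perform up to $w$ rounds
as follows. Stop if $\sigma$ is not common or if
$\vars(C)\subseteq\hat U(\sigma)\cup E$. Otherwise, take the first literal $\ell$
of $C$ whose variable lies outside $\hat U(\sigma)\cup E$, add this variable to
$E$, and inspect it in $\rho$. If $\ell$ is revealed to be true, stop. If it is
revealed to be false, add $\neg\ell$ to $\sigma$. If it is hidden, leave $\sigma$
unchanged.

The term $\sigma$ is always witnessed true. So if the process stops, then either
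$C$ is covered or $x$ is not typical. The mask is independent of $x$, so given the
history of the process, $x$ has the distribution $D$ conditioned on $\sigma$, and
the next variable is revealed independently with probability $\mu$.
By~\eqref{eq:U}, each inspection therefore stops the process with conditional
probability at least $\mu\beta/2$. The process survives all $w$ rounds with
probability at most $(1-\mu\beta/2)^w\leq\gamma/(8S)$. A union bound over the
clauses gives a total failure probability of at most
$\gamma/12+\gamma/8\leq\gamma/4$.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $\Pi$ be a resolution refutation of $\psi_0\wedge\psi_1\wedge\varphi$, where
each clause of $\psi_0$ is $(1-\theta)$-valid. If $\psi_1$ is witnessed true on
$\rho$ and $\rho$ covers every clause of $\Pi$, then $\rho$ is refuted.
\end{lemma}
\begin{proof}
We prove the following by induction along $\Pi$. If $C$ is not witnessed true,
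and $c$ is an active cell with $\vars(C)\subseteq V_c$, then every $\pi$ that
remains in the list of $c$ after step~3(b) satisfies $C$.

For clauses of $\varphi$ this is ensured by step~3(a). For clauses of $\psi_1$
there is nothing to prove. If $\pi$ falsified a clause of $\psi_0$, then
by~\eqref{eq:A} that clause would be false with probability more than $\theta$,
contrary to assumption. If $C$ is a weakening of $C'$, then $C'$ is not witnessed
true and $\vars(C')\subseteq V_c$, so $\pi$ satisfies $C'$ and hence $C$.

Now let $C=A\vee B$ be obtained by a cut from $A\vee x_i$ and $B\vee\neg x_i$.
Neither $A$ nor $B$ is witnessed true. Suppose first that neither premise is
witnessed true. Then their variables lie in $V_{c_1}$ and $V_{c_2}$ respectively,
for some active cells $c_1$ and $c_2$. Since $\pi$ was not deleted, these cells
have remaining entries $\pi_1$ and $\pi_2$ that agree with $\pi$ and with each
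other. By induction they satisfy the respective premises. They give $x_i$ the same
value, so either $\pi_1$ satisfies $A$ or $\pi_2$ satisfies $B$. In both cases
$\pi$ satisfies $C$.

Suppose instead that $A\vee x_i$ is witnessed true; the other case is symmetric.
Then $\rho_i=1$, so $B\vee\neg x_i$ is not witnessed true, and its variables lie
in $V_{c_2}$ for an active cell $c_2$. Some remaining entry $\pi_2$ of $c_2$ agrees
with $\pi$. It satisfies $B\vee\neg x_i$ by induction, and it agrees with $\rho$,
so it satisfies $B$. Hence $\pi$ satisfies $C$.

Finally, the empty clause is covered and is not witnessed true. No assignment
satisfies it, so some active cell has an empty list.
\end{proof}

\begin{theorem}\label{thm:wide}
Let $w$, $M$, and $\theta$ be as above, and let $D$ be
$(w,\beta,L,\frac\gamma{8M})$-concentrated. Suppose that the CNF $\varphi$
satisfies one of the following:
\begin{itemize}
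\item $\Pr_D[\varphi]\geq\epsilon+\gamma$, or
\item $\psi_0\wedge\psi_1\wedge\varphi$ has a resolution refutation of size at
most $S$, for some CNFs $\psi_0$ and $\psi_1$ such that
\begin{itemize}
\item each clause of $\psi_0$ is $(1-\theta)$-valid, and
\item $\psi_1$ is witnessed true on $M_\mu(D)$ with probability at least
$1-\epsilon+\gamma$.
\end{itemize}
\end{itemize}
Then Algorithm~2 reports the correct case with probability at least $1-\delta$,
in time $(n^wL)^{O(1/\mu)}\,|\varphi|\log(2/\delta)$.
\end{theorem}
\begin{proof}
Assume that the estimates are accurate. In the first case, Lemma~\ref{lem:sound}
shows that an example is not refuted with probability at least
$\epsilon+3\gamma/4$. In the second case, Lemmas~\ref{lem:cover}
and~\ref{lem:complete} show that this probability is at most
$\epsilon-3\gamma/4$. By Hoeffding's inequality, step~4 errs with probability at
most $\delta/2$.

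For the running time, note that $1/\beta\leq w$ and $1/\gamma\leq e^w$. Thus $M$,
$1/\theta$, and $1/\xi$ are all at most $n^{O(w)}L$. By Theorem~\ref{thm:main},
each estimate takes time $(n^wL)^{O(1/\mu)}\log(2/\delta)$. The lists have at
most $M/\theta$ entries in total, so step~3 takes time $(n^wL)^{O(1)}|\varphi|$
per example.
\end{proof}

\paragraph{Comparison with the earlier algorithm.}
The exponent in our running time has one more factor of $1/\mu$ than the exponent
in~\cite{juba-res}. This is the price of estimating the probabilities of wide
terms. For $L=1$, both algorithms run in quasipolynomial time whenever $1/\mu$ and
$1/\beta$ are polylogarithmic. For larger $L$, some way of learning wide clauses
is needed. For example, under the uniform distribution on the $n$ unit vectors,
$x_1\vee\cdots\vee x_n$ is perfectly valid, but it does not follow from the valid
clauses of smaller width.

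\section{Open problems}

The statement one would most like is Theorem~\ref{thm:wide} with no hypothesis on
$D$: a quasipolynomial time algorithm for all CNFs with short refutations, over
all distributions. We have neither proved nor refuted it. It holds for queries of
width $O(\log\log n)$ by Corollary~\ref{cor:promise}, and for concentrated
distributions by Theorem~\ref{thm:wide}. Corollary~\ref{cor:threshold} shows that
a full solution cannot just estimate the validity of the query, and must make use
of the refutation. The distributions that escape our methods have many rare
literals that are true at once, for example $\sqrt n$ of them, each with
probability about $1/\sqrt n$.

Two narrower questions also remain. The hard distributions in
Theorem~\ref{thm:lower} are mixtures of affine distributions. For a single affine
distribution, can the validity of every polynomial-size CNF be estimated in
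quasipolynomial time, with no proof at all? Second, the exceptional probability
allowed in Theorem~\ref{thm:wide} is inverse quasipolynomial because of a union
bound over all cells. It would be interesting to raise it to an inverse
polynomial.

\end{document}
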